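\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A sharp compression threshold for shock formation in the
compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a shock formation theorem for the one-dimensional Euler
equations which applies to all bounded $C^1$ data and all $\gamma>1$.
The threshold depends only on sup norms of the data and on the first
derivative of the entropy near the compressed point.  Nothing is
assumed about the second derivative or total variation of the entropy,
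or about a lower bound for the density.  We also bound the compression
in a global solution by the product of sound speed and entropy
gradient, with an explicit constant.  Examples show that this constant
is optimal, and that no threshold can be based on a H\"older norm of
the entropy.  The proofs use new $L^\infty$ bounds which allow the
entropy to have infinite variation.
\end{abstract}

2020\textit{\ Mathematical Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

Smooth solutions of a nonlinear hyperbolic system
\[
  U_t+F(U)_x=0,\qquad x\in\RR,\ t\ge0,
\]
tend to break down because compressions steepen.  Lax~\cite{Lax} showed
that in genuinely nonlinear $2\times2$ systems every compression does
so, and John~\cite{John} and Liu~\cite{Liu} treated small solutions of
larger systems.  The full Euler equations with large data behave
differently.  An entropy gradient reflects sound, and it can remove a
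weak compression~\cite{CCZ} or sustain periodic waves for all
time~\cite{TY}.  The question is therefore how strong a compression
must be in order to force a singularity.

Chen~\cite{C1} found gradient variables $y$ and $q$ which obey decoupled
Riccati equations.  Using these, Chen, Young and
Zhang~\cite[Theorem~2.4]{CYZ} proved blowup when $y$ or $q$ is initially
below a threshold $-N$.  They require the entropy $S$ to be $C^2$, with
bounded second derivative and finite total variation, and $N$ depends on
both quantities.  For $1<\gamma<3$ they also assume that the density
stays away from zero.  Chen, Pan and Zhu~\cite{CPZ} removed the last
assumption.  They also gave a version for entropy of infinite variation,
with a larger threshold, on a domain of determinacy.  Chen, Chen and
Zhu~\cite{CCZ} allowed vacuum at spatial infinity.  See also \cite{PZ}
for blowup from certain data with $y,q\ge0$, \cite{Zheng} for other
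pressure laws, and \cite{CEH} for radial flows.  All of these works use
two derivatives of the entropy.

In this paper we show that the threshold is governed by the first
derivative.  Our main result, Theorem~\ref{main}, concerns arbitrary
$C^1$ data with bounded entropy and with specific energy at most $E_0$.
If $|S'|\le1/L$ within distance $L$ of a point, and if at that point
\[
  \sqrt\rho\,\Big(\frac{|p_x|}{c}-u_x\Big)
  >\frac{C_*}{L}\,E_0^{\frac{\gamma}{2\gamma-2}},
\]
then the solution breaks down.  Here $x$ is the material coordinate,
$c$ is the Lagrangian sound speed, and $C_*$ depends only on the gas and
on $\sup|S|$.  Elsewhere the derivatives of the data are unrestricted.
Up to the value of the constant, this contains the one-dimensional
polytropic threshold theorems of \cite{CYZ,CPZ,CCZ}.  A second result,
Theorem~\ref{sharp}, identifies the exact amount of compression which a
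global solution can carry, in terms of its sound speed and entropy
gradient.

The second derivative of $S$ enters the earlier work when the Riccati
equations are decoupled.  We leave them coupled.  After a weight is
inserted, their right hand sides factor, and the factorization shows
that above a critical level the \emph{stronger} of the two compressions
cannot decrease.  We therefore follow a curve which switches between the
two acoustic families.  The state variables are bounded along this curve
by means of the energy flux through characteristics, which takes the
place of the total variation of $S$.

Several ideas are borrowed.  Our gradient variables are weighted
versions of the rarefaction/compression characters of~\cite{C1}.
Bounding the density below by bounding the rarefaction above is due to
\cite{CPZ,C2,C3}; in particular, \cite{C3} has an invariant region for
the rarefaction which involves only $S'$ and the total variation.
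Integration of a Riccati equation in $x$ rather than $t$ appears in
\cite{CCZ}, as does the first smooth entropy field which cancels a
compression.  Positivity of the energy flux through a characteristic is
familiar from the linear wave equation.

Our conditions are sufficient for blowup, and we do not claim that they
are necessary.  The threshold in Theorem~\ref{main} is optimal up to
the value of $C_*$, which we do not optimize.  The constant in
Theorem~\ref{sharp} is optimal, but a pressure bound is needed to turn
that theorem into a condition on the data.  Such a bound is available
for periodic data, and for entropy of finite variation.

The paper is organized as follows.  In Section~2 we prove the $L^\infty$
bounds and the two shock formation theorems.  In Section~3 we construct
global solutions which show that these theorems are sharp.

\section{Compressible Euler equations}

In the material coordinate $x$, a polytropic ideal gas satisfies
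\beq\label{euler}
  \tau_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(p\,u)_x=0,
\eeq
where $\tau=1/\rho$ is the specific volume, $u$ is the velocity, and
\[
  p=K\exp(S/c_\tau)\,\tau^{-\gamma},\qquad
  e=\frac{p\,\tau}{\gamma-1},\qquad E=\tfrac12u^2+e .
\]
The constants $\gamma>1$, $K>0$ and $c_\tau>0$ describe the gas.  By a
$C^1$ solution we mean a solution $(\tau,u,S)\in C^1(\RR\times[0,T))$
with $\tau>0$, and we call it \emph{global} if $T=\infty$.  No condition
is imposed as $|x|\to\infty$ for $t>0$.  For such solutions $S=S(x)$.
Throughout, we assume that the data are bounded,
\beq\label{data}
  |S(x)|\le M,\qquad E(x,0)\le E_0 .
\eeq
The letters $C,C_1,C_2,\dots$ denote positive constants depending only
on the gas and on $M$, while $C'$ may depend on the data.

We use the classical local theory~\cite{LY} in the following form.  If
$\tau$, $1/\tau$, $u$, $S$ and their $x$-derivatives are initially
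bounded, then there is a unique $C^1$ solution for a short time, and it
continues as long as these quantities remain bounded.

\subsection{Coordinates}

We separate the entropy from the pressure by setting
\[
  a:=\big(K\exp(S/c_\tau)\big)^{1/\gamma},\qquad
  v:=p^{-1/\gamma},\qquad h:=v^{-\frac{\gamma-1}2},
\]
and we abbreviate
\[
  \nu:=\frac{\gamma+1}{\gamma-1},\qquad k:=\frac{\gamma+1}4 .
\]
Then $C^{-1}\le a(x)\le C$, and the volume, internal energy and sound
speed are
\[
  \tau=a\,v,\qquad e=\frac{a\,h^2}{\gamma-1},\qquad
  c=\sqrt{-p_\tau}=\sqrt{\gamma/a}\;h^{\nu}.
\]
The equations become
\beq\label{vu}
  a\,v_t=u_x,\qquad u_t=a\,c^2\,v_x .
\eeq
Write $\partial_\pm=\partial_t\pm c\,\partial_x$ for the derivatives
along forward and backward characteristics.  With
$\phi:=\frac2{\gamma-1}\sqrt{\gamma a}\,h$, the Riemann variables
$s:=u+\phi$ and $r:=u-\phi$ satisfy
\beq\label{sr}
  \pp s=\pn r=\frac{c\,a'}{2a}\,\phi ,
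\eeq
and $C^{-1}E\le r^2+s^2\le C\,E$.

\subsection{$L^\infty$ bounds for $C^1$ solutions}

When $S$ has finite variation, the velocity and pressure are bounded for
all time in terms of the data~\cite[Theorem~2.1]{CYZ}.  Our first result
gives bounds without that hypothesis.

\begin{theorem}\label{upper}
Consider a $C^1$ solution whose data satisfy \eqref{data}.
\begin{enumerate}
\item[(i)] If $|S'|\le1/L$ on $[x-L,x+L]$, then
\[
  E(x,t)\le C\,E_0\,\big(1+E_0^{\nu/2}\,t/L\big),\qquad 0\le t<T .
\]
\item[(ii)] If the solution is periodic in $x$, then $E$ is bounded by a
constant which depends on the data but not on $T$.
\end{enumerate}
\end{theorem}

The proof rests on an estimate in which $S'$ plays no role.  A
\emph{characteristic trapezoid} has a horizontal base, a forward
characteristic as its left side, and a backward characteristic as its
right side.  Triangles are included.

\begin{lemma}\label{flux}
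Consider a characteristic trapezoid with base $I$ and height $\delta$,
and let $\ell$ be the total distance in $x$ covered by its two sides.
Then
\beq\label{trap}
  \int_{\rm sides}E\,|dx|\le4\int_IE\,dx,\qquad
  \ell^{1+2/\nu}\le C\,\delta^{2/\nu}\int_IE\,dx .
\eeq
Every characteristic exists on all of $[0,T)$, and the triangle with
apex $(x,t)$ and base on the initial line has
$\ell\le C\,E_0^{\nu/2}\,t$.
\end{lemma}

\begin{proof}
Since $(p/c)^2=\frac{\gamma-1}\gamma\,e$, we have
\[
  \frac{|p\,u|}{c}\le\sqrt{\frac{\gamma-1}{2\gamma}}\;E\le\frac34\,E .
\]
Integrating the energy equation over the trapezoid gives
\[
  \int_{\rm top}E\,dx+\int_{\rm left}(cE-pu)\,dt
  +\int_{\rm right}(cE+pu)\,dt=\int_IE\,dx ,
\]
and the first inequality follows.  For the second, use $c^{2/\nu}\le CE$
and H\"older's inequality:
\[
  \ell^{1+2/\nu}=\Big(\int_{\rm sides}c\,dt\Big)^{1+2/\nu}
  \le(2\delta)^{2/\nu}\int_{\rm sides}c^{1+2/\nu}\,dt
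  \le C\,\delta^{2/\nu}\int_{\rm sides}E\,|dx| .
\]

Now fix $(x,t)$, and take $I=[-R,R]$ on the initial line.  The two sides
exist until they meet, and by \eqref{trap} they cover a distance
$O(R^{\nu/(\nu+2)})=o(R)$ up to time $t$.  For large $R$, the trapezoid
thus contains $(x,t)$.  The characteristics through this point cannot
leave the trapezoid in the past, so they reach $t=0$.  For the triangle
which they bound, $|I|=\ell$, and \eqref{trap} gives
$\ell\le CE_0^{\nu/2}t$.  In particular, no characteristic escapes to
infinity in finite time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
(i) Follow the forward characteristic from $P=(x,t)$ into the past,
until it has covered distance $L$ or has reached $t=0$.  Call this arc
$\Gamma$, and set $\mathcal F=\int_\Gamma E\,|dx|$.  By \eqref{sr}, for
any $Q\in\Gamma$,
\[
  |s(P)-s(Q)|\le\frac CL\int_\Gamma\sqrt E\,|dx|
  \le C\sqrt{\mathcal F/L}.
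\]
If $\Gamma$ reaches $t=0$, it contains a point with $E\le E_0$.
Otherwise it has length $L$ and contains a point with
$E\le\mathcal F/L$.  Hence
\beq\label{sP}
  s(P)^2\le C\,(E_0+\mathcal F/L).
\eeq
Lemma~\ref{flux} gives $\mathcal F\le CE_0^{1+\nu/2}t$.  The bound for
$r$ is symmetric.

(ii) Subtract a constant from $u$ so that it has mean zero.  The means
of $\tau$, $u$ and $E$ are conserved, so $\int_IE\,dx\le C'(1+|I|)$ for
every interval, at every time.  Take $L=(1+\sup|S'|)^{-1}$, define
$\Gamma$ as above, and let $\delta$ be its duration.  Applying
\eqref{trap} to the triangle with apex $P$ and height $\delta$, we get
first $\ell\le C'(1+\delta)$, and then $\mathcal F\le C'(1+\delta)$.

To bound $\delta$, let $\Psi$ be a potential with $\Psi_x=u$ and
$\Psi_t=-p$.  It is periodic in $x$, and differs from its spatial mean
by at most $C'$.  That mean decreases at a rate equal to the mean
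pressure, which is at least $1/C'$ by Jensen's inequality and
conservation of volume.  Along $\Gamma$ we have $d\Psi=(u-p/c)\,dx$, and
$|u-p/c|\le C\sqrt E$.  Therefore
\[
  \delta/C'-C'\le C\sqrt{L\,\mathcal F}\le C'\sqrt{1+\delta}.
\]
Thus $\delta$ and $\mathcal F$ are bounded, and \eqref{sP} and its
analogue for $r$ finish the proof.
\end{proof}

\subsection{Singularity formation}

We use the gradient variables
\[
  \alpha:=\pn v=\frac1a\Big(u_x+\frac{p_x}c\Big),\qquad
  \beta:=\pp v=\frac1a\Big(u_x-\frac{p_x}c\Big).
\]
These are the characters of \cite{C1} divided by $a$, and negative
values mean compression.  The stronger compression at a point is
\[
  A:=\max\{-\alpha,-\beta\}=\frac1a\Big(\frac{|p_x|}c-u_x\Big).
\]
It is to be compared with the quantity
\beq\label{gdef}
  g:=\frac{c\,v\,a'}{(\gamma+1)\,a}
    =\frac1a\cdot\frac{c\,\tau\,S'}{\gamma(\gamma+1)\,c_\tau}
    =\frac{\sqrt\gamma}{\gamma+1}\,\frac{a'}{a^{3/2}}\,h ,
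\eeq
in which $c\,\tau$ is the Eulerian sound speed.  Note that
$|g|\le C\,|S'|\,h$.

\begin{lemma}\label{riccati}
In a $C^1$ solution, $\alpha$ and $\beta$ are continuously
differentiable along forward and backward characteristics, respectively,
and
\beq\label{ric}
  \pp\alpha=\frac kv\,(\beta-\alpha)(\alpha+g),\qquad
  \pn\beta=\frac kv\,(\alpha-\beta)(\beta-g).
\eeq
\end{lemma}

\begin{proof}
For smoother solutions this is a rearrangement of the equations of
\cite{C1}.  We check that one derivative is enough.  Near a point with
$t>0$, write the forward characteristics as graphs $t=\Theta(x,\theta)$,
where $\Theta_x=1/c$ and $\Theta(\bar x,\theta)=\theta$.  By \eqref{sr},
\[
  s(x,\Theta(x,\theta))=s(\bar x,\theta)
  +\int_{\bar x}^x\frac{a'(x')}{2a(x')}\,
   \phi(x',\Theta(x',\theta))\,dx' .
\]
Both sides can be differentiated in $\theta$.  Since $\Theta_\theta>0$
and $\partial_x\Theta_\theta=-c_t\,c^{-2}\,\Theta_\theta$, it follows
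that $s_t$ is $C^1$ along the characteristic, with
\[
  \pp s_t=\frac{c_t}c\,s_t+\frac{c\,a'}{2a}\,\phi_t .
\]
Now substitute
\begin{gather*}
  s_t=-ac\,\alpha,\qquad \phi_t=-\tfrac12\,ac\,(\alpha+\beta),\\
  \frac{c_t}c=-\frac kv(\alpha+\beta),\qquad
  \pp\log(ac)=\frac{c\,a'}{2a}-\frac{2k}v\,\beta .
\end{gather*}
This gives
$\pp\alpha=(\beta-\alpha)\big(\frac kv\alpha+\frac{ca'}{4a}\big)$, which
is the first equation.  It extends to $t=0$ by continuity.  The second
follows on replacing $(x,u)$ by $(-x,-u)$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\gamma>1$.  There is a constant $C_*$, depending only on the gas
and on $M$, with the following property.  Let the data be $C^1$ and
satisfy \eqref{data}.  Choose $x_0\in\RR$ and $L>0$ with $|S'|\le1/L$ on
$[x_0-L,x_0+L]$.  If
\beq\label{crit}
  \sqrt\rho\,\Big(\frac{|p_x|}c-u_x\Big)(x_0,0)
  >\frac{C_*}L\,E_0^{\frac\gamma{2\gamma-2}},
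\eeq
then there is no global $C^1$ solution.

If in addition $\tau$, $\tau_x$, $u_x$ and $S'$ are initially bounded,
then the solution has a finite lifespan $T^*$.  On $\RR\times[0,T^*)$,
the quantities $u$, $\rho$ and $1/\rho$ are bounded, while $u_x$ is
unbounded below.
\end{theorem}

An admissible $L$ exists at every point.  In isentropic flow $L$ is
arbitrary, and we recover the fact that every compression leads to
blowup~\cite{Lax,CPZ,CCZ}.

To compare with \cite{CYZ}, note that the variables $y$ and $q$ used
there are, up to a positive factor bounded above and below by constants,
\[
  \rho^{\frac{\gamma+1}4}\big(a\alpha+O(|S'|h)\big)
  \quad\text{and}\quad
  \rho^{\frac{\gamma+1}4}\big(a\beta+O(|S'|h)\big).
\]
Initially $\rho^{\gamma-1}+h^2\le CE_0$.  Thus \eqref{crit} holds
whenever
\[
  \min\{y,q\}(x_0,0)<-N,\qquad
  N:=\frac CL\,E_0^{\frac{3\gamma-1}{4\gamma-4}},
\]
with $C$ large enough.  The hypothesis of \cite{CYZ} that
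$m=\exp(S/2c_\tau)$ satisfies $|m''|\le M_*$ implies
$|S'|\le C\sqrt{M_*}$, by Landau's inequality.  Hence our $N$ is at most
a constant multiple of $\sqrt{M_*}\,E_0^{(3\gamma-1)/(4\gamma-4)}$,
which is the form of the earlier threshold.  It can be arbitrarily
smaller, and it does not involve the total variation.

The next theorem gives the exact critical level.

\begin{theorem}\label{sharp}
Let $\gamma>1$, assume \eqref{data}, and let $S'$ be bounded.  Every
global $C^1$ solution satisfies, at each point $(x_0,t_0)$,
\beq\label{sharpineq}
  A(x_0,t_0)\le\sup_{x\in\RR,\ t\ge t_0}|g(x,t)| .
\eeq
In particular, if $P$ is an a priori bound for the pressure, then there
is no global $C^1$ solution when
\[
  \sup_x A(x,0)>\frac{\sqrt\gamma}{\gamma+1}\,
  P^{\frac{\gamma-1}{2\gamma}}\,\sup_x\frac{|a'|}{a^{3/2}} .
\]
\end{theorem}

A bound $P$ depending only on the data is supplied by
Theorem~\ref{upper}(ii) for periodic flows, and by \cite{CYZ} when $S$
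has finite variation.

Both theorems are proved by following the stronger compression.  This
may change family infinitely often, so we obtain the curve as a limit.

\begin{lemma}\label{path}
Suppose that both characteristics issuing from $(x_0,t_0)$ exist on
$[t_0,T)$.  Then there is a locally Lipschitz curve $x=\xi(t)$,
$t_0\le t<T$, with $\xi(t_0)=x_0$ and $|\dot\xi|\le c$, which has the
following property.  If $f\in C^1(0,\infty)$, and if
\beq\label{fcond}
  A>0\quad\text{and}\quad -v\,f'(v)\le k\,(1-|g|/A)
\eeq
on the curve for $t_1\le t\le t_2$, then along the curve
\beq\label{fineq}
  \Big[\log A+f(v)\Big]_{t_1}^{t_2}\ge-\int_{t_1}^{t_2}f'(v)\,A\,dt .
\eeq
\end{lemma}

\begin{proof}
Construct a broken characteristic $\xi_n$ from $(x_0,t_0)$ in time steps
of length $1/n$.  In each step, follow the forward characteristic if
$\alpha\le\beta$ at the start of the step, and the backward one
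otherwise.  These curves lie between the two characteristics from
$(x_0,t_0)$.  A subsequence therefore converges locally uniformly to a
curve $\xi$ with $|\dot\xi|\le c$.

Assume \eqref{fcond}, and consider a forward step of $\xi_n$ contained
in $[t_1,t_2]$.  For large $n$ we have $\alpha<0$ on this step.  By
\eqref{ric} and $\pp v=\beta$,
\[
  \pp\big(\log(-\alpha)+f(v)\big)
  =\frac{\beta-\alpha}v\,\Big(k\big(1+\frac g\alpha\big)+v f'(v)\Big)
   +f'(v)\,\alpha .
\]
At the start of the step, $\alpha=-A\le\beta$, and the large bracket is
at least $-o(1)$ by \eqref{fcond}.  By uniform continuity, the right
hand side is at least $-f'(v)A-o(1)$ throughout the step, where $o(1)$
tends to zero as $n\to\infty$, uniformly over the steps.  Also
$\log A\ge\log(-\alpha)$, with equality at the start.  So the increment
of $\log A+f(v)$ over the step is at least $-\int f'(v)A\,dt-o(1)/n$.
The same holds for backward steps.  Summing and letting $n\to\infty$
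gives \eqref{fineq}.
\end{proof}

We call $\xi$ a \emph{compression curve}.  Taking $f=0$, we see that $A$
is nondecreasing along it as long as $A>|g|$.  More generally, if
$f'\le0$, then $\log A+f(v)$ is nondecreasing, with derivative at least
$-f'(v)A$ almost everywhere.  The increment of a nondecreasing function
is at least the integral of its derivative, so such differential
inequalities may be integrated as usual.

For example, suppose that $A>0$ and $0<\mu\le k(1-|g|/A)$ on
$[t_1,t_2]$, and take $f=-\mu\log v$.  Then $W_\mu:=A\,v^{-\mu}$
satisfies
\beq\label{Wode}
  \frac{\dot W_\mu}{W_\mu}\ge\mu\,\frac Av
  =\mu\,A^{1-1/\mu}\,W_\mu^{1/\mu},
\eeq
and therefore
\beq\label{Aint}
  \int_{t_1}^{t_2}A^{1-1/\mu}\,dt\le W_\mu(t_1)^{-1/\mu}.
\eeq
We write $W:=W_{1/2}=a^{-1/2}\sqrt\rho\,(|p_x|/c-u_x)$.

\begin{lemma}\label{growth}
If $A>\nu\,|g|$ on a compression curve for $t_1\le t\le t_2$, then along
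the curve
\begin{align}
  A(t_2)&\ge\max\big\{A(t_1),\ W(t_1)^2\,(t_2-t_1)\big\},\label{lin}\\
  \int_{t_1}^{t_2}v^{-1/2}\,dt&\le\frac2{W(t_1)},\label{time}\\
  \int_{t_1}^{t_2}c\,dt&\le\frac{C}{A(t_1)}\,\max_{[t_1,t_2]}h .
  \label{length}
\end{align}
\end{lemma}

\begin{proof}
The hypothesis gives $k(1-|g|/A)\ge1/2$.  Since $A$ is nondecreasing,
\eqref{lin} follows from \eqref{Aint} with $\mu=1/2$.  By \eqref{Wode}
we have $\dot W\ge\frac12W^2v^{-1/2}$, which gives \eqref{time}.

For \eqref{length}, let $H$ be the maximum of $h$ on this part of the
curve, and take $f=h/((\gamma-1)H)$.  On the curve,
$0\le f\le1/(\gamma-1)$, and
\[
  -vf'(v)=\frac h{2H}\le\frac12,\qquad
  -f'(v)=\frac{c}{2H}\sqrt{a/\gamma}.
\]
Thus $Z:=A\exp f$ satisfies $\dot Z\ge c\,Z^2/(CH)$.  Integrating gives
$\int c\,dt\le CH/Z(t_1)\le CH/A(t_1)$.
\end{proof}

Run backward in time, the same curves bound the density from below.

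\begin{lemma}\label{density}
Assume \eqref{data}.  For each compact interval $J$ there is a constant
$C_J$, depending on the data but not on $T$, such that
\[
  \max\{\alpha,\beta\}\le C_J\,(1+t)^{1/2},\qquad
  v\le C_J\,(1+t)^{3/2}\qquad\text{on }J\times[0,T).
\]
If $\tau$, $\alpha$, $\beta$ and $S'$ are initially bounded, then $C_J$
can be chosen independently of $J$.
\end{lemma}

\begin{proof}
Let $J'$ be the closed unit neighborhood of $J$.  Since $S'$ is locally
bounded, Theorem~\ref{upper} gives $h+\nu|g|\le C'\sqrt{1+t}$ for
$x\in J'$.  Fix $(x_1,t_1)$ with $x_1\in J$, and suppose that
\[
  R:=\max\{\alpha,\beta\}(x_1,t_1)>(1+C)\,C'\sqrt{1+t_1},
\]
where $C$ is the constant in \eqref{length}.  The reversed flow
$(v,-u)(x,t_1-t)$ solves \eqref{vu}.  It has the same $g$, and its
compression is the quantity $\max\{\alpha,\beta\}$ of the original flow.
By Lemmas~\ref{flux} and~\ref{path}, it has a compression curve starting
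at $x_1$ and ending on the original initial line.  While this curve
remains in $J'$, the compression on it is at least $R>\nu|g|$.  By
\eqref{length}, the curve covers a distance less than $1$, so it never
leaves $J'$.  Hence
\[
  R\le\max_{x\in J'}\,\max\{\alpha,\beta\}(x,0).
\]
This proves the first bound, and the second follows from
$v_t=(\alpha+\beta)/2$.  The last assertion is clear from the argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma=E_0^{1/(\gamma-1)}$.  The functions
$(\sigma v,\ \sigma^{-(\gamma-1)/2}u,\ S)$, evaluated at
$(x_0+Lx,\ L\sigma^{-(\gamma+1)/2}t)$, again form a solution.  This
change divides $E$ by $E_0$ and multiplies $W$ by $L\sigma^{-\gamma/2}$.
We may therefore assume that $x_0=0$ and $L=E_0=1$.  We must show that a
global solution has $W_0:=W(0,0)\le C$.

Suppose that the solution is global, and that $W_0\ge1$.  By
Theorem~\ref{upper},
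\beq\label{hg}
  h+\nu|g|\le C_1\sqrt{1+t}\qquad\text{for }|x|\le\tfrac12 .
\eeq
Also $A(0,0)=W_0\sqrt{v(0,0)}\ge W_0/C$.  Consider a compression curve
from the origin, and let $[0,t^*)$ be the maximal interval on which
\[
  |\xi(t)|<\tfrac12\quad\text{and}\quad A>\nu|g| .
\]
It is nonempty if $W_0$ is large.  On this interval, \eqref{lin} gives
\beq\label{Alin}
  A(t)\ge W_0\,(1+t)/C_2 .
\eeq
Apply \eqref{length} on each interval $2^j\le1+t\le2^{j+1}$, and use
\eqref{hg} and \eqref{Alin}.  This yields
\beq\label{dyadic}
  |\xi(t)|\le\int_0^tc\,dt
  \le C\sum_{j\ge0}\frac{2^{j/2}}{W_0\,2^j}\le\frac{C_3}{W_0}.
\eeq
If $W_0>\max\{2C_1C_2,\,4C_3\}$, it follows that $A>2\nu|g|$ and
$|\xi|<1/4$ on $[0,t^*)$, with $A$ bounded away from zero.  Hence
$t^*=\infty$.  Since the curve stays in a compact interval,
Lemma~\ref{density} gives
\[
  v^{-1/2}\ge(1+t)^{-3/4}/C'
\]
along it.  This is not integrable on $[0,\infty)$, which contradicts
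\eqref{time}.

Under the additional hypotheses, a local solution exists, and we have
shown that $T^*<\infty$.  By Theorem~\ref{upper} and
Lemma~\ref{density}, $u$, $\rho$ and $1/\rho$ are bounded before time
$T^*$, and $\alpha$ and $\beta$ are bounded above.  If
$u_x=a(\alpha+\beta)/2$ were bounded below, then $\alpha$ and $\beta$
would be bounded, and the solution would continue past $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $G$ be the right hand side of \eqref{sharpineq}, and suppose that
$A(x_0,t_0)>G$.  Along a compression curve from $(x_0,t_0)$, $A$ is then
nondecreasing for all time.  We may apply \eqref{Aint} with
\[
  \mu=\min\big\{\tfrac12,\ k\,(1-G/A(x_0,t_0))\big\}>0 .
\]
It shows that $A^{1-1/\mu}$ is integrable on $[t_0,\infty)$, so
$A\to\infty$.  Thus $A>\nu G$ from some time $t_1$ on, and \eqref{lin}
gives $A\ge(1+t)/C'$.  Since $S'$ is bounded, Theorem~\ref{upper} gives
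$h\le C'\sqrt{1+t}$ everywhere.  Summing as in \eqref{dyadic}, we find
that the curve stays in a compact interval.  Lemma~\ref{density} again
contradicts \eqref{time}.  The last assertion follows from \eqref{gdef},
because $h=p^{(\gamma-1)/2\gamma}$.
\end{proof}

\section{Global solutions with nearly critical compression}

We now show that the results of Section~2 are sharp.  In the examples, a
narrow compression travels up an entropy ramp while the surrounding gas
expands uniformly.

\begin{theorem}\label{examples}
Let $\gamma>1$.  There are global $C^1$ solutions, with smooth data whose
derivatives have compact support, of each of the following kinds.
\begin{enumerate}
\item[(i)] Given $\theta<1$, a solution with
\[
  \max_xA(x,0)>\theta\,\sup_{x,t}|g|,\qquad \sup_{x,t}|g|>0 .
\]
\item[(ii)] Given $\eps>0$, a solution for which $|S|\le\eps$, the
support of $S'$ lies in an interval of length $\eps$, and
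\[
  |S'|\le C_0,\qquad E(\cdot,0)\le C_0,\qquad
  \max_x\sqrt\rho\,\Big(\frac{|p_x|}c-u_x\Big)(x,0)\ge\frac1{C_0}.
\]
Here $C_0$ depends only on the gas.
\end{enumerate}
\end{theorem}

By (i), the constant in \eqref{sharpineq} cannot be lowered.  By (ii)
and the scaling used in the proof of Theorem~\ref{main}, the threshold
in \eqref{crit} is optimal up to the value of $C_*$, for all positive
$M$, $E_0$ and $L$.

Part (ii) also shows that the Lipschitz norm cannot be weakened.  Fix
$1\le q<\infty$, take $\eps=n^{-q}$, and evaluate the solution at
$(nx,nt)$.  We obtain global solutions with $E_0\le C_0$, whose initial
compression is at least $n/C_0$, while
\[
  \|S\|_{L^\infty}+\|S'\|_{L^q}\le n^{-q}+C_0\,n^{-1/q}\to0 .
\]
So no threshold can depend on the entropy only through these norms, or
only through a H\"older norm with exponent less than one.

\subsection{Equations and coordinates}

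Introduce $z$ by $dz=\sqrt a\,dx$.  Then
\[
  \partial_\pm=\partial_t\pm\lambda\,\partial_z,\qquad
  \lambda=\sqrt\gamma\,h^\nu,\qquad
  g=\kappa\,h,\qquad
  \kappa(z):=\frac{\sqrt\gamma}{\gamma+1}\,(\log a)_z .
\]
Any smooth, compactly supported $\kappa$ determines a bounded entropy
profile, once we require $S=0$ on the far left.  Fix $B>0$, and set
$D:=2\sqrt\gamma/((\gamma-1)B)$.  The identities $\pp v=\beta$ and
$\pn v=\alpha$ become
\beq\label{heq}
  \pp h=-\frac{\lambda\,\beta}{BD},\qquad
  \pn h=-\frac{\lambda\,\alpha}{BD}.
\eeq

For any entropy profile, there is a uniform expansion with
$\alpha=\beta=B$, given by
\[
  \bar v=1+Bt,\qquad \bar h=\bar v^{-\frac{\gamma-1}2},\qquad
  \bar\lambda=\sqrt\gamma\,\bar h^{\nu}.
\]
Its characteristics cover a total distance
$\int_0^\infty\bar\lambda\,dt=D$.  Where $\kappa=1$, equation
\eqref{ric} suggests that in a narrow forward wave on this background,
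$\alpha$ is close to a solution of
\beq\label{model}
  \dot b=\frac k{\bar v}\,(B-b)(b+\bar h).
\eeq

\begin{lemma}\label{ode}
Define $A_*(B)>0$ by
\[
  \frac1{B+A_*}=\frac\nu{2B}\int_0^1\omega(\zeta)\,\frac{d\zeta}\zeta,
  \qquad
  \omega(\zeta):=\zeta^{\nu/2}\exp\Big(-\frac{\nu(1-\zeta)}{2B}\Big).
\]
If $0<A_0<A_*$, the solutions of \eqref{model} with $b(0)\in[-A_0,B]$
are global and converge uniformly to $B$ as $t\to\infty$.  Moreover,
\[
  \lim_{B\to0}A_*(B)=1,\qquad
  \lim_{B\to\infty}A_*(B)=\frac\nu{\nu+2}>\frac13 .
\]
\end{lemma}

\begin{proof}
Positivity of $A_*$ follows from $\omega<\zeta^{\nu/2}$ on $(0,1)$.  By
comparison, it is enough to treat $b(0)=-A_0$.  The function
$Y=1/(B-b)$ satisfies the linear equation
$\dot Y=\frac k{\bar v}\big((B+\bar h)Y-1\big)$.  Since
$k\,dt/\bar v=-\frac\nu{2B}\,d\bar h/\bar h$, its solution is
\[
  \omega(\bar h)\,Y=\frac1{B+A_0}
  -\frac\nu{2B}\int_{\bar h}^1\omega(\zeta)\,\frac{d\zeta}\zeta .
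\]
The right hand side has a positive lower bound, and
$\omega(\bar h)\to0$.  So $Y$ is positive and tends to infinity, which
means that $b\to B$.

As $B\to0$, the integral defining $A_*$ concentrates at $\zeta=1$, and
$1/(B+A_*)\to1$.  As $B\to\infty$, expanding the exponential gives
\[
  \frac1{B+A_*}=\frac1B\Big(1-\frac\nu{(\nu+2)B}+O(B^{-2})\Big),
\]
and the second limit follows.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem~\ref{examples}]
Fix $B$ and $0<A_0<A_*(B)$.  Choose smooth functions $\kappa$, $\chi$
and $\psi$, with values in $[0,1]$, such that
\begin{itemize}
\item $\kappa=1$ on $[0,3D]$, with support in $[-D,4D]$;
\item $\chi=1$ on $[-10D,10D]$, with support in $[-11D,11D]$;
\item $\max\psi=1$, with support in $[0,1]$.
\end{itemize}
For a small width $w\in(0,D)$, prescribe
\[
  \alpha(z,0)=B\chi(z)-(B+A_0)\,\psi(z/w),\qquad
  \beta(z,0)=B\chi(z).
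\]
We take $h=1$ and $u=0$ on the far left.  The data are then determined
by
\[
  h_z=\frac{\alpha-\beta}{2BD},\qquad
  u_z=\tfrac12\sqrt a\,(\alpha+\beta).
\]
They satisfy $1-O(w)\le h\le1$ and $\max A(\cdot,0)=A_0$.  Here and in
the four steps below, the constants in $O(\cdot)$ may depend on $B$,
$A_0$ and the gas, but not on $w$.

We claim that the solution is global when $w$ is small.  Let $T^*$ be
its lifespan; all statements below refer to times $t<T^*$.  As at the
end of the proof of Theorem~\ref{main}, it suffices to bound $\alpha$
and $\beta$ from below.  Let $\Omega$ be the closed region between the
forward characteristic from $z=-10D$ and the backward characteristic
from $z=10D$.  Let $\Sigma$ be the strip between the forward
characteristics from $z=0$ and $z=w$.

By Lemma~\ref{ode}, we can fix a time $T_1$ such that $\bar h(T_1)<B/4$,
and $b(T_1)>3B/4$ for all solutions with $b(0)\in[-A_0,B]$.  Let
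$\Lambda$ be such that $|b|\le\Lambda-1$ on $[0,T_1]$ for all these
solutions.

\smallskip
{\bf 1.}  We first treat $\Omega$ for $t\le T_1$.  Suppose that, up to
some such time,
\beq\label{boot}
  |\alpha|,|\beta|\le\Lambda,\qquad
  \tfrac12\le\lambda/\bar\lambda\le2\qquad\text{in }\Omega .
\eeq
These inequalities are strict at $t=0$.  They imply that characteristics
in $\Omega$ move less than $2D$.  So $\Omega$ contains $[-8D,8D]$, and
$\Sigma$ lies in $[0,3D]$, where $\kappa=1$.  They also imply
$\lambda_z=O(1)$ and $1/\lambda=O(1)$.  Hence $\Sigma$ has width $O(w)$,
and a backward characteristic spends time $O(w)$ in it.

Let $\delta(t)$ be the larger of $\sup_\Omega|\beta-B|$ and
$\sup_{\Omega\setminus\Sigma}|\alpha-B|$ at time $t$.  The right hand
sides of \eqref{ric} are $O(|\alpha-\beta|)$.  Integrating along
characteristics gives
\[
  \delta(t)\le O(w)+O(1)\int_0^t\delta(t')\,dt' ,
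\]
so $\delta=O(w)$.  Since $\pp v=\beta$, we get $v=\bar v+O(w)$ in
$\Omega$.  Thus, on each forward characteristic in $\Sigma$, $\alpha$
satisfies \eqref{model} with an error $O(w)$.  It therefore stays within
$O(w)$ of the solution $b$ with the same initial value.

For small $w$, these estimates strictly improve \eqref{boot}, which
consequently holds up to time $T_1$.  They also show that $\beta>0$ in
$\Omega$, that $\alpha>0$ on the sides of $\Omega$, and that at time
$T_1$
\beq\label{atT}
  \alpha,\beta\ge2B/3,\qquad h<B/2\qquad\text{in }\Omega .
\eeq

\smallskip
{\bf 2.}  Next we show that \eqref{atT} persists for $t\ge T_1$.  As
long as $\alpha,\beta>B/2$ in $\Omega$, $h$ decreases along
characteristics, so $|g|\le h<B/2$.  Then \eqref{ric} has the form
\[
  \pp\alpha=Q_+\,(\beta-\alpha),\qquad
  \pn\beta=Q_-\,(\alpha-\beta),
\]
with continuous coefficients $Q_\pm\ge0$.  Gronwall's inequality,
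applied to the negative parts of $\alpha-2B/3$ and $\beta-2B/3$, shows
that these vanish.  So \eqref{atT} persists.

Since $\beta>0$, we have $h\le1$ throughout $\Omega$.  By \eqref{heq},
$\partial_\pm h\le-\lambda/(2D)$ for $t\ge T_1$.  Hence each side of
$\Omega$ moves at most a further distance $2D$.  It follows that
$\Omega$ always contains $[-6D,6D]$, and with it the support of
$\kappa$.

\smallskip
{\bf 3.}  Outside $\Omega$ we have $g=0$, so by \eqref{ric}, $\alpha$
and $\beta$ keep their signs along their respective characteristics.
Both are nonnegative on the initial line outside $\Omega$, and on the
sides of $\Omega$.  They are therefore nonnegative everywhere outside
$\Omega$.  This completes the lower bound, and $T^*=\infty$.

\smallskip
{\bf 4.}  We have $|g|\le h\le1$ in $\Omega$ and $g=0$ elsewhere, while
$g=1$ at $z=t=0$.  Thus $\sup|g|=1$.

\smallskip
To prove (i), take $B$ so small that $A_*(B)>\theta$, and choose
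$A_0>\theta$.  To prove (ii), take $B$ large and $A_0=1/3$.  With
constants depending only on the gas, $|S|$ and the length of the support
of $S'$ are then $O(D)=O(1/B)$, while $|S'|=O(1)$ and
$|u(\cdot,0)|=O(BD)=O(1)$.  For small $w$ we also have
$1/2\le h(\cdot,0)\le1$.  Since $\max A(\cdot,0)=1/3$, all the stated
bounds follow.
\end{proof}

\end{document}
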